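\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{question*}{Open Problem}
\newcommand\mim{\operatorname{mim}}
\newcommand\mimw{\operatorname{mimw}}
\newcommand\dist{\operatorname{dist}}
\newcommand\gap{\operatorname{gap}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\E{\mathbb{E}}

\begin{document}
\title{Approximating mim-width:\\ a nearly tight trade-off between time and width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an approximation algorithm for mim-width on arbitrary graphs. For every $L$, given an $n$-vertex graph of mim-width $w$, it computes a branch decomposition of mim-width $(w\log n)^{O(L)}$ in randomized time $2^{O((n^{1/L}+w)\log^4 n)}$. For fixed $w$ and $\varepsilon>0$, this yields width $n^{\varepsilon}$ in quasi-polynomial time and polylogarithmic width in time $2^{n^{\varepsilon}}$.

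We show that this trade-off is nearly optimal, already on leaf powers, which have mim-width at most $1$. Under the randomized Exponential Time Hypothesis, for fixed $w\ge1$ and $0<\gamma<1$, the time needed to reach width $2^{(\log n)^{\gamma}}$ is $\exp\bigl(2^{(\log n)^{1-\gamma\pm o(1)}}\bigr)$, and no polynomial-time algorithm reaches width $n^{o(1/\log\log n)}$.
\end{abstract}

\section{Introduction}

The mim-width of a graph, introduced by Vatshelle~\cite{Vat12}, is small if the graph can be cut recursively so that no large induced matching crosses a cut. Many hard problems become tractable once such a decomposition is known. Jaffke, Kwon and Telle~\cite{JKT17} solved \textsc{Weighted Feedback Vertex Set} in time $n^{O(w)}$ given a decomposition of mim-width $w$, and a logical meta-theorem followed~\cite{BDJ23}. They also proved that leaf powers have mim-width at most $1$, and constructed a decomposition from a leaf root. Their paper ends with a question from~\cite{SV16}: can a decomposition of width $f(w)$ be found in XP time?

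The results on finding decompositions of general graphs have been negative. It is NP-hard to distinguish mim-width at most $1211$ from mim-width at least $1216$~\cite{BBD25}, to recognize mim-width at most $2$~\cite{DLN26}, and to approximate mim-width within any constant factor~\cite{Bon26}. Recognizing leaf powers is NP-hard too~\cite{DLN25}. An optimal decomposition can be found in time $2^n n^{O(w)}$~\cite{Oum09}, but we know of no earlier subexponential-time algorithm with a nontrivial guarantee, even for $w=1$ (see also~\cite{Hog23}).

In this paper we determine, almost exactly, how the attainable width depends on the running time. Our main result is the following algorithm.

\begin{theorem}\label{thm:alg}
There is a randomized algorithm that, given a graph $G$ on $n\ge2$ vertices and positive integers $w$ and $L$, runs in expected time $2^{O((n^{1/L}+w)\log^4 n)}$ and either correctly reports that $\mimw(G)>w$ or outputs a linear branch decomposition of $G$. The probability that it outputs a decomposition of mim-width larger than
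\[(Cw\log^8 n)^{L}\log n\]
is at most $n^{-2}$, where $C$ is an absolute constant.
\end{theorem}

\begin{corollary}\label{cor:alg}
Fix $w$ and $\varepsilon>0$. On graphs of mim-width at most $w$, randomized algorithms can
\begin{enumerate}[(i)]
\item compute a decomposition of mim-width $O(n^\varepsilon)$ in quasi-polynomial time,
\item compute a decomposition of mim-width $(\log n)^{O(1)}$ in time $2^{O(n^\varepsilon)}$,
\item solve, in time $\exp\bigl(2^{O(\sqrt{\log n\log\log n})}\bigr)$ and without being given a decomposition, every problem that is solvable in time $n^{k^{O(1)}}$ given a decomposition of mim-width $k$.
\end{enumerate}
\end{corollary}

The three statements follow by taking $L=\Theta(\varepsilon\log n/\log\log n)$, $L=\lceil 2/\varepsilon\rceil$ and $L=\Theta(\sqrt{\log n/\log\log n})$. Our second result shows that the exponential dependence of the width on $L$ is necessary.

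\begin{theorem}\label{thm:hard}
Given a $3$-CNF formula $\varphi$ with $m\ge2$ clauses and an integer $L\ge1$, one can construct in time $m^{O(L)}$ a split graph $G$ such that the following hold.
\begin{enumerate}[(i)]
\item If $\varphi$ is satisfiable, then $G$ is a leaf power.
\item From any branch decomposition of $G$ of mim-width less than $2^L$, one can compute a satisfying assignment of $\varphi$ in time $m^{O(L)}$.
\end{enumerate}
\end{theorem}

Constant values of $L$ show that the question above has a negative answer unless $\mathrm P=\mathrm{NP}$, and they reprove the hardness of recognizing leaf powers. Our interest is in growing $L$, where the two theorems meet.

\begin{corollary}\label{cor:tight}
Fix $w\ge1$ and $0<\gamma<1$. For graphs of mim-width at most $w$, a decomposition of mim-width $O(2^{(\log n)^\gamma})$ can be computed in randomized time
\[\exp\bigl(2^{O((\log n)^{1-\gamma}\log\log n)}\bigr).\]
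Under the randomized Exponential Time Hypothesis, this cannot be done in time $\exp\bigl(2^{o((\log n)^{1-\gamma})}\bigr)$, and width $n^{o(1/\log\log n)}$ cannot be reached in polynomial time. Both lower bounds hold for split leaf powers.
\end{corollary}

We now outline the algorithm. It suffices to find a balanced cut that is crossed by no large induced matching. We solve a linear program in the style of Sherali and Adams~\cite{SA90}, which assigns to each pair of vertices a probability of being separated. These probabilities form a pseudometric. We condition on about $n^{1/L}$ vertices, after which the balls around undecided vertices are smaller than the current vertex set by a factor $n^{1/L}$. We cover the undecided vertices by regions that fit in such balls, and recurse independently wherever two regions overlap.

The main difficulty is that there are too many induced matchings for a union bound. We show that about half of any large one lies in one of quasi-polynomially many bipartite subgraphs whose edges are all short. Additional variables of the linear program, which describe the small representative sets of Belmonte and Vatshelle~\cite{BV13}, bound the total contribution of all recursive calls to each such subgraph.

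Several tools are borrowed. Conditioning to remove global correlation is an idea of Barak, Raghavendra and Steurer~\cite{BRS11}. The regions come from the random shifts of~\cite{LS93,MPX13}. The bipartite subgraphs play the role of containers~\cite{KW82} and are found with $\varepsilon$-nets~\cite{HW87}. In the lower bound, we substitute a network of clause paths into itself, an amplification that Kasperski and Zieli\'nski~\cite{KZ09} used for min-max path and cut problems. We also use the description of leaf powers by balls in a tree~\cite{BHMW10}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:pseudo} develops the linear program. Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg}, and Theorem~\ref{thm:hard} and Corollary~\ref{cor:tight} in Section~\ref{sec:hard}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms have base $2$. For a vertex set $Z$ we write $N(Z)=\bigcup_{z\in Z}N(z)$; this set may meet $Z$. A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set. It is a \emph{leaf power} if its vertices are the leaves of a tree, with two vertices adjacent exactly when their distance in the tree is at most some threshold.

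We use the randomized Exponential Time Hypothesis in the form given by the sparsification lemma~\cite{IPZ01}: no bounded-error algorithm decides $3$-SAT with $m$ clauses in time $2^{o(m)}$.

\subsection{Branch Decompositions and Mim-Width}

Let $G=(V,E)$ be a graph. For $A\subseteq V$, let $\mim_G(A)$ be the largest size of an induced matching in the bipartite graph formed by the edges between $A$ and $V\setminus A$. A \emph{branch decomposition} is a subcubic tree with leaf set $V$. Each of its edges defines a cut $(A,V\setminus A)$, and its \emph{mim-width} is the maximum of $\mim_G(A)$ over these cuts. The minimum over all branch decompositions is $\mimw(G)$. An ordering of $V$ gives a \emph{linear} branch decomposition, whose cuts are defined by prefixes and single vertices.

We use the standard fact that for every $X\subseteq V$ with $|X|\ge2$, every branch decomposition has a cut with at least $|X|/3$ vertices of $X$ on each side.

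\begin{lemma}[Belmonte and Vatshelle~\cite{BV13}]\label{lem:rep}
If $\mim_G(A)\le w$, then every $Y\subseteq A$ has a subset $Y'$ with $|Y'|\le w$ and $N(Y')\setminus A=N(Y)\setminus A$.
\end{lemma}

\subsection{Independent Arcs}

An \emph{arc} is an ordered pair $(a,b)$ with $ab\in E$; its \emph{tail} is $a$ and its \emph{head} is $b$. A set of arcs $\{(a_i,b_i)\}$ is \emph{independent} if $a_ib_j\notin E$ for all $i\ne j$. Its tails are then distinct. If $\mim_G(A)\le w$, then at most $w$ of its arcs cross the cut $(A,V\setminus A)$ in each direction.

For $F\subseteq E$ and $Z,Y\subseteq V$, let $\nu(F;Z,Y)$ be the largest size of an independent set of arcs $(a,b)\in Z\times Y$ with $ab\in F$. Let $\nu(F)=\nu(F;V,V)$. These functions are subadditive in $F$ and at most $|V|$. If $F$ contains all edges leaving $A$, then $\mim_G(A)\le\nu(F)$.

\section{Pseudo-cuts}\label{sec:pseudo}

Fix integers $n\ge2$ and $w\ge1$ and a graph $G=(V,E)$ with at most $n$ vertices. Put
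\[\lambda=\lceil\log n\rceil+2,\qquad \eta=\frac1{24\lambda},\qquad r=\frac{\eta}{192\lambda},\qquad s=\frac{2w}{r},\qquad q=4s\lambda .\]
The letter $R$ always denotes a subset of $V$ of size at most $q$, and $Y_R=V\setminus N(R)$. There are at most $2^{\lambda q}$ such sets.

An \emph{assignment} $\alpha$ is a map from a subset of $V$ to $\{0,1\}$, and $|\alpha|$ is the size of its domain. It \emph{cuts} a pair of vertices if it is defined on both and gives them different values.

\begin{definition}[Pseudo-cut]
A \emph{pseudo-cut} $\mu$ of \emph{degree} $D$ consists of nonnegative numbers $\mu(\alpha)$ and $\mu_{R,y}(\alpha)$, for all $|\alpha|\le D$, all $R$ and all $y\in Y_R$, satisfying the following.
\begin{enumerate}[(P1)]
\item We have $\mu(\emptyset)=1$. If $|\alpha|<D$ and $\alpha$ is undefined on $v$, then
$f(\alpha)=f(\alpha\cup\{v\mapsto0\})+f(\alpha\cup\{v\mapsto1\})$ for $f=\mu$ and for every $f=\mu_{R,y}$.
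\item If $\alpha$ cuts more than $2w$ arcs of an independent set of arcs, then $\mu(\alpha)=0$.
\item We have $\sum_{y\in Y_R}\mu_{R,y}(\alpha)\le 2w\,\mu(\alpha)$.
\item If $\alpha$ cuts an edge between $z$ and a vertex of $Y_R$, then $\sum_{y\in N(z)\cap Y_R}\mu_{R,y}(\alpha)\ge\mu(\alpha)$.
\end{enumerate}
\end{definition}

These conditions are linear. A cut $(A,B)$ with $\mim_G(A)\le w$ gives a pseudo-cut of every degree, as follows. Let $\mu(\alpha)$ be $1$ if $\alpha$ agrees with the indicator function of $A$, and $0$ otherwise. Apply Lemma~\ref{lem:rep} to $Y_R\cap A$ and to $Y_R\cap B$. Let $\mu_{R,y}=\mu$ if $y$ lies in one of the two resulting sets, and $\mu_{R,y}=0$ otherwise.

All pseudo-cuts below have degree at least $2s+2$. By (P1), a pseudo-cut of degree $D$ defines consistent probability distributions on the assignments of any set of at most $D$ vertices. Let $p_\mu(v)$ be the probability that $v$ has value $1$, and let $d_\mu(u,v)$ be the probability that $u$ and $v$ have different values. Then $d_\mu$ is a pseudometric and $|p_\mu(u)-p_\mu(v)|\le d_\mu(u,v)$. For $Z\subseteq V$, define
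\[\pi_{\mu,R}(Z)=\sum_{y\in N(Z)\cap Y_R}\mu_{R,y}(\emptyset).\]
By (P3), and by summing (P4) over the two assignments of $\{z,y\}$ that cut $zy$, we obtain
\begin{equation}\label{eq:pi}
\pi_{\mu,R}(Z)\le2w,\qquad\text{and}\qquad \pi_{\mu,R}(Z)\ge d_\mu(z,y)\ \text{ for every arc }(z,y)\in Z\times Y_R.
\end{equation}

To \emph{condition} on an assignment $\beta$ with $\mu(\beta)>0$, replace each number $f(\alpha)$ by $f(\alpha\cup\beta)/\mu(\beta)$, or by $0$ if $\alpha$ and $\beta$ disagree. This preserves (P1)--(P4) and lowers the degree by $|\beta|$. If $d_\mu(y,y')>0$, we can also condition on $y$ and $y'$ having different values: sum $f(\alpha\cup\beta)$ over the two such assignments $\beta$ of $\{y,y'\}$ and divide by $d_\mu(y,y')$. This lowers the degree by $2$.

\subsection{Long edges}

An edge $uv$ is \emph{long} for $\mu$ if $d_\mu(u,v)>r$. Let $Z_{\mu,R}$ be the set of vertices that have no long edge to $Y_R$. The next lemma provides the subgraphs over which we take a union bound.

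\begin{lemma}\label{lem:container}
For every pseudo-cut $\mu$ and every independent set $M$ of arcs, there is a set $R$ such that at least $|M|/2-q$ arcs of $M$ lie in $Z_{\mu,R}\times Y_R$.
\end{lemma}
\begin{proof}
First, no $s+1$ long arcs are independent. Otherwise, the distribution on their at most $2s+2$ ends would cut more than $sr=2w$ of them in expectation, contradicting (P2).

We may assume $M\neq\emptyset$. Let $T$ be the set of tails of $M$, and let $\theta=|M|/(4s)$. A vertex with more than $\theta$ neighbors in $T$ is adjacent to none of $q$ independent uniform samples from $T$ with probability at most $e^{-\lambda}<1/n$. Hence there is $R\subseteq T$ with $|R|\le q$ such that every vertex of $Y_R$ has at most $\theta$ neighbors in $T$.

Let $T'=T\setminus Z_{\mu,R}$, and suppose $|T'|>|M|/2$. For each $a\in T'$, choose a long arc $(a,y_a)$ with $y_a\in Y_R$. Join distinct $a,a'\in T'$ in an auxiliary graph if $a'y_a$ or $ay_{a'}$ is an edge of $G$. Each $y_a$ has at most $\theta-1$ neighbors in $T\setminus\{a\}$, so the auxiliary graph has average degree at most $2\theta-2$. By Tur\'an's theorem, it has an independent set of size at least $|T'|/(2\theta)>s$. This gives more than $s$ independent long arcs, a contradiction.

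So at least $|M|/2-q$ arcs of $M$ have their tail in $Z_{\mu,R}\setminus R$. Since $M$ is independent and $R\subseteq T$, their heads lie in $Y_R$.
\end{proof}

\subsection{Scattering}

Fix an integer $t\ge2$, and put $h=16t/\eta^2$ and $k=12\lambda/\eta$.

\begin{definition}[Scattered]
A vertex $u$ is \emph{undecided} for $\mu$ if $\eta/4\le p_\mu(u)\le1-\eta/4$. We say that $\mu$ is \emph{scattered on} $U\subseteq V$ if, for every undecided $u\in U$, at most $|U|/t$ vertices $v\in U$ satisfy $d_\mu(u,v)\le\eta/16$.
\end{definition}

\begin{lemma}\label{lem:scatter}
Let $\mu$ have degree $D\ge h+2s+2$, and let $\emptyset\ne U\subseteq V$. One can sample a list of at most $k$ pseudo-cuts $\mu_i$ of degree $D-h$, each scattered on $U$, such that
\begin{enumerate}[(i)]
\item whenever $d_\mu(u,v)>\eta$, there is an $i$ with $d_{\mu_i}(u,v)>\eta/2$, and
\item $\E\sum_i\pi_{\mu_i,R}(Z)\le2k\,\pi_{\mu,R}(Z)$ for all $R$ and $Z$.
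\end{enumerate}
\end{lemma}
\begin{proof}
Consider the following process, starting from $\mu$. While the current pseudo-cut is not scattered on $U$ and fewer than $h$ steps have been made, pick a vertex $u$ that violates the definition, sample its value according to its current distribution, and condition on that value. Let $\mu'$ be the result. By (P1), each step preserves the expectations of $p$, $d$ and $\pi$.

Consider the potential $\sum_{v\in U}\min\{p(v),1-p(v)\}$, which lies between $0$ and $|U|/2$. By concavity, no term increases in expectation during a step. If $d(u,v)\le\eta/16$, the term of $v$ is at least $3\eta/16$ before the step. After the step, it is at most the conditional probability that $v$ differs from $u$, whose expectation is $d(u,v)\le\eta/16$. So each step lowers the potential by at least $\eta|U|/(8t)$ in expectation, and the expected number of steps is at most $4t/\eta$. By Markov's inequality, $\mu'$ fails to be scattered with probability at most $4t/(\eta h)=\eta/4$.

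If $d_\mu(u,v)>\eta$, then $d_{\mu'}(u,v)>\eta/2$ with probability at least $\eta/2$. Thus with probability at least $\eta/4$, this holds and $\mu'$ is scattered. Run the process $k$ times independently and keep the scattered results. Then (i) fails with probability at most $n^2e^{-3\lambda}\le1/2$. Repeat the whole experiment until (i) holds. Conditioning on an event of probability at least $1/2$ at most doubles the expectation of a nonnegative variable, which gives (ii).
\end{proof}

\subsection{Regions}

Let $d$ be a pseudometric on $V$. Choose a maximal set of \emph{centers} at pairwise distances greater than $r$. Given a shift $\sigma_y\ge0$ for each center $y$, call $d(x,y)-\sigma_y$ the \emph{score} of $y$ at $x$. Let $\gap_y(x)$ be the score of $y$ at $x$ minus the least score of any center at $x$. Then
\[|\gap_y(x)-\gap_y(x')|\le2d(x,x').\]
The \emph{region} of $y$ is $V_y=\{x\in V:\gap_y(x)\le3r\}$.

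\begin{lemma}\label{lem:regions}
In expected polynomial time, one can find shifts such that
\begin{enumerate}[(i)]
\item $d(x,y)\le6r\lambda$ for every center $y$ and every $x\in V_y$, and
\item for every $x\in V$, at most $\lambda$ centers $y$ satisfy $\gap_y(x)\le5r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sigma_y=6r\xi_y$, where the $\xi_y$ are independent nonnegative integers with $\Pr[\xi_y\ge j]=2^{-j}$. With probability at least $3/4$, all $\xi_y$ are less than $\lambda$. The least score at any vertex is at most $r$, so then $d(x,y)\le\sigma_y+4r\le6r\lambda$ for $x\in V_y$.

For (ii), we may assume that there are more than $\lambda$ centers. Fix $x$ and order the centers by increasing score at $x$, breaking ties in a fixed order. Condition on the center $y^*$ in position $\lambda+1$, on its score, and on the set of centers before it. The variables $\xi_y$ of these $\lambda$ centers remain independent, and each is conditioned to be at least the smallest value that places $y$ before $y^*$. Each exceeds that value with probability $1/2$, and if one does, then $\gap_{y^*}(x)\ge6r$. So (ii) fails at $x$ with probability at most $2^{-\lambda}\le1/(4n)$.

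Both properties hold with probability at least $1/2$, and we repeat until they do.
\end{proof}

\section{Approximating mim-width}\label{sec:alg}

We describe a recursive procedure $\textsc{Separate}(\mu,U,\ell)$ that returns a set of edges of $G[U]$. Its input satisfies $0\le\ell\le\lambda$ and $|U|\le t^\ell$, and $\mu$ is a pseudo-cut of degree
\[D_\ell=\ell(h+2)+2s+2.\]
If $|U|\le1$, which includes the case $\ell=0$, it returns $\emptyset$. Otherwise it does the following.

\begin{description}
\item[Step 1 (Scatter).] Sample pseudo-cuts $\mu_i$ by Lemma~\ref{lem:scatter}.
\item[Step 2 (Cover).] For each $i$, apply Lemma~\ref{lem:regions} to $d_{\mu_i}$. A \emph{child of $i$} is a pair $c=\{y,y'\}$ of distinct centers such that the set $U_c=U\cap V_y\cap V_{y'}$ satisfies $1\le|U_c|\le|U|/t$. Let $\mu_c$ be $\mu_i$ conditioned on $y$ and $y'$ having different values.
\item[Step 3 (Recurse).] For each $i$ and each child $c$ of $i$, compute $F_c=\textsc{Separate}(\mu_c,U_c,\ell-1)$ with fresh randomness. Let $F_i$ consist of these sets $F_c$ together with the edges of $G[U]$ that are long for $\mu_i$. Return $F=\bigcup_iF_i$.
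\end{description}

We first show that $F$ separates distant vertices, and then that $\nu(F)$ is small.

\begin{proposition}\label{prop:sep}
If $u$ and $v$ lie in the same component of $G[U]-F$, then $d_\mu(u,v)\le\eta$.
\end{proposition}
\begin{proof}
We use induction on $\ell$. The case $|U|\le1$ is trivial. Suppose that $u$ and $v$ lie in a component $Q$ and $d_\mu(u,v)>\eta$. Fix $i$ with $d_{\mu_i}(u,v)>\eta/2$, and write $d=d_{\mu_i}$ and $p=p_{\mu_i}$. Every edge of $Q$ has length at most $r$ under $d$.

If $Q$ has no undecided vertex, then either $p<\eta/4$ throughout $Q$ or $p>1-\eta/4$ throughout $Q$. Both cases give $d(u,v)<\eta/2$. So $Q$ has an undecided vertex $x_0$. Let $y$ be a center with $\gap_y(x_0)=0$. The region $V_y$ contains $x_0$ and has diameter at most $12r\lambda=\eta/16$. As $\mu_i$ is scattered, $|U\cap V_y|\le|U|/t$. We prove that $\gap_y\le r$ throughout $Q$. This gives $u,v\in V_y$, contradicting $d(u,v)>\eta/2$.

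Suppose not, and let $x_0,\dots,x_j$ be a path in $Q$ on which $x_j$ is the first vertex with $\gap_y(x_j)>r$. Gaps change by at most $2r$ along an edge, so the path lies in $V_y$. Let $y'$ be a center with $\gap_{y'}(x_j)=0$. Then $c=\{y,y'\}$ is a child of $i$, and $d(y,y')\le12r\lambda$.

Put $\Delta=\gap_y-\gap_{y'}$, so that $\Delta(x_j)>r$. Up to an additive constant, $\Delta(x)$ equals $d(x,y)-d(x,y')$. This is the expectation of a variable that is $0$ when $y$ and $y'$ have the same value, and otherwise is $1$ or $-1$ according to the value of $x$. Hence
\[|\Delta(x)-\Delta(x')|\le2\,d(y,y')\,d_{\mu_c}(x,x').\]
By induction, $\Delta$ therefore varies by at most $24r\lambda\eta=r$ on each component of $G[U_c]-F_c$.

We show by downward induction on $a$ that $x_a,\dots,x_j\in U_c$ and $\Delta(x_a)>0$. This holds for $a=j$. If it holds for some $a\ge1$, then $\gap_{y'}(x_a)\le r$: for $a=j$ this gap is $0$, and for $a<j$ it is smaller than $\gap_y(x_a)\le r$. Thus $x_{a-1}\in V_{y'}$. Now $x_{a-1},\dots,x_j$ is a path in $G[U_c]-F_c$, and so $\Delta(x_{a-1})\ge\Delta(x_j)-r>0$.

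For $a=0$ we obtain $\Delta(x_0)>0$, which contradicts $\gap_y(x_0)=0$.
\end{proof}

Let $J=4w\lambda^2/r^2$ and $\Gamma=18kJ$. Then $\Gamma=O(w\lambda^8)$. The second statement of the next proposition allows us to add up the contributions of many children.

\begin{proposition}\label{prop:size}
The output $F$ of $\textsc{Separate}(\mu,U,\ell)$ satisfies
\begin{enumerate}[(i)]
\item $\Pr[\nu(F)>\Gamma^\ell]\le\delta_\ell$, where $\delta_\ell=2^{\lambda(5\ell-q)}$, and
\item $\E\,\nu(F;Z,Y_R)\le(2\Gamma^\ell/r)\,\pi_{\mu,R}(Z)$ for all $R$ and all $Z\subseteq V$.
\end{enumerate}
\end{proposition}
\begin{proof}
Note that $\delta_\ell\le n^{-3}$, since $\ell\le\lambda$ and $q\ge10\lambda$. We use induction on $\ell$ and may assume $|U|\ge2$. Fix the outcomes of Steps 1 and 2, and fix $i$. The sets $F_c$, for the children $c$ of $i$, are then independent. Put
\[K=\Gamma^{\ell-1},\qquad K'=9JK=\Gamma^\ell/(2k).\]

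\begin{claim}\label{cl:mean}
If $Z\subseteq Z_{\mu_i,R}$, then
\[\nu(F_i;Z,Y_R)\le\sum_c\nu(F_c;Z,Y_R)\qquad\text{and}\qquad\sum_c\E\,\nu(F_c;Z,Y_R)\le\frac{JK}{2w}\,\pi_{\mu_i,R}(Z).\]
\end{claim}
\begin{proof}
No arc in $Z\times Y_R$ is long for $\mu_i$, which gives the first inequality.

Consider a child $c=\{y,y'\}$. Since $F_c$ lies in $G[U_c]$, induction bounds its term by $(2K/r)\,\pi_{\mu_c,R}(Z\cap U_c)$. Since $d_{\mu_i}(y,y')>r$, every number defining $\mu_c$ is at most $1/r$ times the corresponding number of $\mu_i$. So the term of $c$ is at most $(2K/r^2)\,\pi_{\mu_i,R}(Z\cap U_c)$.

Let $x\in N(Z\cap U_c)\cap Y_R$. Then $x$ is joined to $V_y\cap V_{y'}$ by an edge that is not long, so $\gap_y(x)\le5r$ and $\gap_{y'}(x)\le5r$. By Lemma~\ref{lem:regions}, each $x$ occurs in this way for at most $\lambda^2$ children. Thus
\[\sum_c\pi_{\mu_i,R}(Z\cap U_c)\le\lambda^2\,\pi_{\mu_i,R}(Z),\]
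and the second inequality follows.
\end{proof}

\begin{claim}\label{cl:tail}
$\Pr[\nu(F_i)>K']\le\delta_\ell/k$.
\end{claim}
\begin{proof}
For each $R$, let
\[X_R=\sum_c\min\bigl\{1,\ \nu(F_c;Z_{\mu_i,R},Y_R)/K\bigr\}.\]
This is a sum of independent variables in $[0,1]$, and $\E X_R\le J$ by Claim~\ref{cl:mean} and~\eqref{eq:pi}. As $2^x\le1+x$ on $[0,1]$, we have $\E\,2^{X_R}\le e^J\le2^{2J}$. Hence $\Pr[X_R>2J+2\lambda q]\le2^{-2\lambda q}$.

There are at most $2^{\lambda q}$ sets $R$ and at most $n^2$ children. So, except with probability $2^{-\lambda q}+n^2\delta_{\ell-1}$, we have $X_R\le2J+2\lambda q$ for all $R$ and $\nu(F_c)\le K$ for all $c$. This probability is at most $\delta_\ell/k$, because $2kn^2\le2^{5\lambda}$.

Assume that these inequalities hold, and let $M$ be an independent set of arcs from $F_i$. Choose $R$ by Lemma~\ref{lem:container}. Then
\[|M|/2-q\le\nu(F_i;Z_{\mu_i,R},Y_R)\le KX_R\le K(2J+2\lambda q).\]
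Since $2q\le\lambda q\le J$, we get $|M|\le9JK=K'$.
\end{proof}

Statement (i) follows from Claim~\ref{cl:tail} by a union bound over the at most $k$ indices $i$. For (ii), we show that
\begin{equation}\label{eq:each}
\E\,\nu(F_i;Z,Y_R)\le(2K'/r)\,\pi_{\mu_i,R}(Z).
\end{equation}
If $Z\subseteq Z_{\mu_i,R}$, this follows from Claim~\ref{cl:mean}. Otherwise $Z\times Y_R$ contains a long arc, so $\pi_{\mu_i,R}(Z)>r$ by~\eqref{eq:pi}, while Claim~\ref{cl:tail} gives $\E\,\nu(F_i)\le K'+n\delta_\ell\le2K'$. This proves~\eqref{eq:each}.

Now sum~\eqref{eq:each} over $i$ and take the expectation over Steps 1 and 2. By Lemma~\ref{lem:scatter}(ii), the result is at most $(4kK'/r)\,\pi_{\mu,R}(Z)=(2\Gamma^\ell/r)\,\pi_{\mu,R}(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We may assume $L\le\lambda$, since otherwise we run the algorithm with $L=\lambda$. Let $t=\lceil n^{1/L}\rceil$. We order a set $X\subseteq V(G)$ recursively, starting with $X=V(G)$ and stopping at single vertices.

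Suppose $|X|\ge2$. By linear programming, look for a pseudo-cut $\mu$ of $G[X]$ of degree $D_L$ with
\begin{equation}\label{eq:bal}
\sum_{(u,v)\in X^2}d_\mu(u,v)\ge\tfrac49|X|^2.
\end{equation}
If $\mimw(G)\le w$, then a cut of an optimal decomposition with at least $|X|/3$ vertices of $X$ on each side gives a solution. So if there is no solution, we report that $\mimw(G)>w$.

Otherwise compute $F_X=\textsc{Separate}(\mu,X,L)$ in $G[X]$. Every component of $G[X]-F_X$ has at most $0.9|X|$ vertices. Indeed, a larger component would, by Proposition~\ref{prop:sep}, bound the left side of~\eqref{eq:bal} by $(\eta+0.19)|X|^2$. We order the components recursively and concatenate the orderings.

Fewer than $n$ sets $X$ are processed. By Proposition~\ref{prop:size}, with probability at least $1-n^{-2}$ all of them satisfy $\nu(F_X)\le\Gamma^L$. Consider a prefix $A$ of the final ordering. Each processed set is an interval of the ordering, so those that meet both $A$ and its complement form a chain. This chain has $O(\log n)$ members. An edge leaving $A$ belongs to $F_X$ for the smallest processed set $X$ containing both of its ends, and this set is in the chain. Thus $\mim_G(A)=O(\Gamma^L\log n)$, as required.

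Finally, $D_L+q=O((t+w)\lambda^3)$. Each linear program can therefore be written down and solved in time $n^{O(D_L+q)}=2^{O((t+w)\lambda^4)}$. Each call of \textsc{Separate}, apart from its recursive calls, takes expected time polynomial in this bound. There are at most $n(kn^2)^{L+1}=2^{O(\lambda^2)}$ calls.
\end{proof}

\section{Hardness for leaf powers}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. We may assume that each clause of $\varphi$ has three literals, with repetitions allowed, and that some variable occurs with both signs.

\subsection{Construction}

A \emph{system} consists of \emph{points}, \emph{sets}, and a membership relation between them. We combine disjoint systems in two ways. The \emph{union} of two systems adds no memberships. The \emph{stack} of a sequence of systems makes each set contain, in addition, all points of all earlier systems of the sequence.

Each set will \emph{own} some of its points, and neither operation changes ownership. A family of sets is \emph{separated} if none of them contains a point owned by another.

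We define graphs $B_\ell$, called \emph{networks}, with two \emph{terminals} $u_0$ and $u_1$. We call their vertices \emph{nodes}. We also define systems $\Sigma_\ell$, each point of which is \emph{labeled} by a node of $B_\ell$.
\begin{itemize}
\item The network $B_0$ is the edge $u_0u_1$. The system $\Sigma_0$ has one set, which contains and owns two points, labeled $u_0$ and $u_1$.
\item For $\ell\ge1$, join $u_0$ to $u_1$ by $m$ internally disjoint paths of length three, one for each clause. The edges of a path stand for the three literal occurrences of its clause. To obtain $B_\ell$, replace each such edge $e$ by a copy $B^e$ of $B_{\ell-1}$ whose terminals are the ends of $e$, with its first terminal on the side of $u_0$.
\item For each pair $\{e,e'\}$ of occurrences of opposite literals, take the union of two new copies of $\Sigma_{\ell-1}$, one labeled by $B^e$ and one by $B^{e'}$. The system $\Sigma_\ell$ is the stack of these unions, in any order.
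\end{itemize}

Let $B=B_{L+1}$, $K=2^L$ and $g=|V(B)|+36K$. Take copies $\Sigma^{ij}$ of $\Sigma_{L+1}$ for $1\le i,j\le g$, all labeled by $B$, and call them \emph{replicas}. For each point $P$ of a replica, create a new point $P'$, its \emph{shadow}.

For each node $u$ of $B$, define a system $\Theta_u$ whose points are the shadows of all points labeled $u$. It has sets $Z_u^{ij}$, where $Z_u^{ij}$ contains and owns the shadows coming from $\Sigma^{ij}$. For $u=u_0$, we merge $Z_{u_0}^{i1},\dots,Z_{u_0}^{ig}$ into a single set for each $i$. For $u=u_1$, we merge $Z_{u_1}^{1j},\dots,Z_{u_1}^{gj}$ into a single set for each $j$. We keep all names for the merged sets.

Let $\Sigma$ be the stack, in any order, of all replicas and all systems $\Theta_u$. Finally, for each point $P$ of a replica, add a set $W_P$, called a \emph{link}, which contains and owns exactly $P$ and $P'$. The links form a separated family, and so do the sets of each $\Theta_u$.

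The vertices of $G$ are the points, the sets of $\Sigma$ and the links. The points are independent, the other vertices form a clique, and a point is adjacent to the sets and links containing it. The network $B_\ell$ has at most $2(3m)^\ell$ nodes and $\Sigma_\ell$ has at most $(9m^2)^\ell$ sets, so $G$ can be built in time $m^{O(L)}$.

\subsection{From a decomposition to an assignment}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(ii)]
Take a decomposition of mim-width less than $K$. Choose one of its cuts that has at least $g/3$ of the $g$ sets of $\Theta_{u_0}$ on each side. Call a set or link \emph{broken} if it owns a point on the other side of the cut. The broken members of a separated family, each with such a point, give an independent set of arcs crossing the cut. Hence
\begin{equation}\label{eq:broken}
\text{every separated family has fewer than $2K$ broken members.}
\end{equation}

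One side of the cut contains at least $g/2$ sets of $\Theta_{u_1}$. So for at least $g^2/6$ pairs $(i,j)$, the sets $Z_{u_0}^{ij}$ and $Z_{u_1}^{ij}$ lie on different sides. Call $(i,j)$ \emph{spoiled} if some set $Z_u^{ij}$, or the link of some point of $\Sigma^{ij}$, is broken. A merged set spoils $g$ pairs, and any other set or link spoils one. By~\eqref{eq:broken}, the number of spoiled pairs is less than
\[2K|V(B)|+4Kg\le6Kg\le g^2/6.\]
We can therefore choose an unspoiled pair $(i,j)$ with $Z_{u_0}^{ij}$ and $Z_{u_1}^{ij}$ on different sides. Color each node $u$ of $B$ by the side of $Z_u^{ij}$. A point $P$ of $\Sigma^{ij}$ labeled $u$ lies on the same side as $W_P$, $P'$ and $Z_u^{ij}$, so its side is the color of $u$.

Call a copy of $B_\ell$ in the recursive construction of $B$ \emph{active} if its terminals have different colors. Then $B$ is active. In an active copy with $\ell\ge1$, each clause has an occurrence $e$ for which $B^e$ is active; select one for each clause. If, in some active copy, no two selected literals are opposite, then the selected literals give a satisfying assignment. We can examine all copies in time $m^{O(L)}$.

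Suppose that every active copy with $\ell\ge1$ has two opposite selected literals. We claim that every copy of $\Sigma_\ell$ in $\Sigma^{ij}$ that is labeled by an active copy of $B_\ell$ contains a separated family of $2^\ell$ broken sets. For $\ell=0$, the two points lie on different sides, so the set is broken. For $\ell\ge1$, take opposite selected occurrences $e,e'$. Each operand of the union created for $\{e,e'\}$ contains such a family of size $2^{\ell-1}$, and together the two families are separated. For $\ell=L+1$ we obtain $2K$ broken sets, contradicting~\eqref{eq:broken}.
\end{proof}

\subsection{From an assignment to a leaf root}

All trees below have positive integer edge lengths. A \emph{model} of a system in a tree gives each point or set $v$ a \emph{location} $c(v)$, which is a node of the tree, and an integer \emph{height} $\hgt(v)$, such that
\[P\in S\iff\dist(c(P),c(S))\le\hgt(S)-\hgt(P).\]
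Adding a constant to all heights preserves a model. So does attaching new branches to the tree.

If several systems have models in the same tree, then so does their stack, with the same locations. To see this, shift the heights so that those of each system exceed those of all earlier systems by more than the diameter of the tree.

A \emph{bridged tree} consists of a path of four unit edges, its \emph{bridge}, together with two disjoint trees attached at the two ends. These trees, including the respective ends, are \emph{side $0$} and \emph{side $1$}.

\begin{lemma}\label{lem:model}
If $\varphi$ is satisfiable, then the nodes of $B$ can be colored $0$ and $1$, with $u_0$ colored $0$ and $u_1$ colored $1$, so that $\Sigma_{L+1}$ has a model in a bridged tree in which every point is located on the side given by the color of its label.
\end{lemma}
\begin{proof}
Fix a satisfying assignment and select a true occurrence in each clause. Color $B_\ell$ recursively. On each clause path, give color $0$ to all nodes of the copies $B^e$ before the selected one, give color $1$ to all nodes of those after it, and recurse in the selected copy. Opposite literals are never both selected. Hence every union in the construction of $\Sigma_{L+1}$ has an operand in which all labels have the same color.

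We build the model by following this construction. For a copy of $\Sigma_0$, take a bare bridge. Place each point at the end given by its color, with height $0$, and place the set at the middle, with height $2$.

For a stack, identify the bridges of the trees of its operands, matching their sides, and shift the heights as above.

For a union, suppose that all labels of the second operand have color $b$. Attach its whole tree to side $b$ of the first tree, by an edge that is longer than the difference of any two heights in the two models. Then no set of one operand contains a point of the other, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(i)]
We first give a model of $\Sigma$. Start with a root $o$ with children $a_1,\dots,a_g,b_1,\dots,b_g$. For all $i$ and $j$, give $a_i$ a child $a_{ij}$ and give $b_j$ a child $b_{ij}$. All these edges have length $1$. Place the model of $\Sigma^{ij}$ from Lemma~\ref{lem:model} so that its bridge is $a_{ij},a_i,o,b_j,b_{ij}$, with side $0$ at $a_{ij}$. Call the resulting tree $T$.

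To model $\Theta_u$, locate each shadow $P'$ at $c(P)$. Locate $Z_{u_0}^{ij}$ at $a_i$ and $Z_{u_1}^{ij}$ at $b_j$. For any other node $u$, locate $Z_u^{ij}$ at $a_{ij}$ if $u$ has color $0$, and at $b_{ij}$ otherwise. A point of $\Theta_u$ belongs to a set of $\Theta_u$ exactly when the location of the set lies on the path from $o$ to the location of the point. So the heights $\hgt(v)=-\dist(o,c(v))$ give a model of $\Theta_u$.

Stacking yields a model of $\Sigma$ in $T$. After a shift, we may assume that all heights lie strictly between $H$ and $2H$, for some even $H$ larger than the diameter of $T$.

For each point $P$ of a replica, attach a new leaf $e_P$ to $c(P)$ by an edge of length $H$. Give each vertex of $G$ a center and an integer radius, possibly negative:
\[
\begin{array}{l|ll}
\text{vertex}&\text{center}&\text{radius}\\\hline
\text{set $S$ of $\Sigma$}&c(S)&\hgt(S)\\
\text{point $Q\in\{P,P'\}$}&e_P&H-\hgt(Q)\\
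\text{link $W_P$}&e_P&3H/2
\end{array}
\]
We check that two vertices are adjacent in $G$ exactly when the distance between their centers is at most the sum of their radii.
\begin{itemize}
\item Points have radii in $(-H,0)$, so no two points satisfy the inequality.
\item For a point and a set of $\Sigma$, the inequality is the condition in the definition of a model.
\item The link $W_P$ satisfies the inequality with $P$ and $P'$. The center of any other point is at distance at least $2H$ from $e_P$, so the inequality fails.
\item The radius of a set or link exceeds the distance from its center to $T$ by at least $H/2$. Since $T$ has diameter less than $H$, any two of these vertices satisfy the inequality.
\end{itemize}
All radii are less than $2H$. For each vertex of $G$, attach a new leaf to its center by an edge of length $2H$ minus its radius. Two of these leaves are at distance at most $4H$ exactly when the corresponding vertices are adjacent. Keep the minimal subtree containing these leaves and subdivide its edges into unit edges. This shows that $G$ is a leaf power.
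\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The upper bound is Theorem~\ref{thm:alg} with $L=\Theta((\log n)^\gamma/\log\log n)$.

For the lower bounds, let $c$ be a constant such that the graph of Theorem~\ref{thm:hard} has $n\le m^{cL}$ vertices. If $\varphi$ is satisfiable, this graph is a split leaf power, and so has mim-width at most $1$~\cite{JKT17}. We run the hypothetical algorithm on it with a time limit, try to extract an assignment from the output, and check the assignment. This decides $\varphi$ with bounded error, provided that the guaranteed width is less than $2^L$.

For the first lower bound, take $L=\lceil(2c\log m)^{\gamma/(1-\gamma)}\rceil$. Then $(\log n)^\gamma\le2^{-\gamma}L$, so the guaranteed width is less than $2^L$ for large $m$. Also $(\log n)^{1-\gamma}=O(\log m)$, so the total running time is $\exp(m^{o(1)})$.

For the second, take $L=\lceil\sqrt m\rceil$. Then $\log n/\log\log n=O(L)$, so the guaranteed width is $2^{o(L)}$, and the total running time is $m^{O(L)}=2^{o(m)}$. Both cases contradict the hypothesis.
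\end{proof}

\section{Conclusion}

For graphs of bounded mim-width, time $\exp\bigl(n^{1/L}(\log n)^{O(1)}\bigr)$ suffices to compute a decomposition of width $(\log n)^{O(L)}$. Theorem~\ref{thm:hard} shows that a loss exponential in $L$ cannot be avoided, even for leaf powers. The two bounds differ in the base of the exponential, which is polylogarithmic in the algorithm and constant in the reduction.

Our algorithm takes at least quasi-polynomial time for every choice of $L$, and our lower bound for polynomial time stops short of a power of $n$. This leaves the following question.

\begin{question*}
For all fixed $w$ and $\varepsilon>0$, is there a polynomial-time algorithm that computes a branch decomposition of mim-width $O(n^\varepsilon)$ for graphs of mim-width at most $w$?
\end{question*}

\end{document}
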